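\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}

\title{On the regularity of Fourier series with \\ multiplicative coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the pointwise H\"older exponent of $\sum f(n)n^{-\alpha}e^{2\pi i nx}$, where $\alpha>1$ and $f$ is a divisor-bounded multiplicative function. Suppose that $f$ is nonnegative or that its Dirichlet series has a pole. Under mild additional conditions we prove that the exponent is $\alpha-1/2$ almost everywhere, and that it takes each value $\delta\in[\alpha-1,\alpha-1/2]$ on a set of Hausdorff dimension $2(\delta-\alpha+1)$. This is the spectrum of singularities known for non-cuspidal modular forms of weight one, but no functional equation is assumed. The results apply to the higher divisor functions, to Dedekind zeta functions and to Eisenstein series on $\GL(n)$.
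\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d_k(n)$ be the number of ordered factorizations of $n$ into $k$ factors. The series
\begin{equation}\label{eq:dk}
\sum_{n\geq1}\frac{d_k(n)}{n^\alpha}\sin(2\pi nx)\qquad(\alpha>1)
\end{equation}
defines a continuous function for every $k$. When $k=1$ it is smooth away from the integers. When $k=2$ it is governed by an Eisenstein series, in the way that Riemann's example $\sum n^{-2}\sin(\pi n^2x)$ is governed by Jacobi's theta function. When $k\geq3$ the associated automorphic form lives on $\GL(k)$, and no transformation law relating \eqref{eq:dk} to itself is available.

The modular case is well understood. Jaffard \cite{jaffard} found the H\"older exponent of Riemann's example at every point and deduced its spectrum of singularities, that is, the Hausdorff dimension of each level set of the exponent. After the work in \cite{chamizo,cpr,miller_schmid}, Pastor \cite{pastor} did the same for the fractional integrals of all holomorphic modular forms. For a form of weight $r$ which is not a cusp form, the exponent of the $\alpha$-fractional integral equals $\delta$ on a set of dimension
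\begin{equation}\label{eq:pastor}
2+2\,\frac{\delta-\alpha}{r}\qquad(\alpha-r\leq\delta\leq\alpha-r/2).
\end{equation}

It is natural to ask how much of this depends on modularity. Jaffard \cite{jaffard_dav} treated Davenport series, whose singularities are explicit jumps. Chamizo and Ubis \cite{chamizo_ubis} proved that series with polynomial frequencies of higher degree are multifractal, but their upper and lower bounds for the spectrum do not meet. As far as we know, no nontrivial part of the spectrum has been determined for \eqref{eq:dk} with $k\geq3$, or for the coefficients of other $L$-functions of degree at least three.

We show that formula \eqref{eq:pastor} with $r=1$ is a consequence of multiplicativity. It holds for every nonnegative divisor-bounded multiplicative function whose values at the primes are, on average, close neither to $0$ nor to $1$. It also holds for Euler products of any degree with a pole, provided that $|f(p)|$ is not too close to $1$.

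The upper bound for the dimension comes from Parseval's identity. For the lower bound one needs many rationals $a/q$ at which the sum $\sum_{n\leq N}f(n)e^{2\pi i na/q}$ is about as large as $N/q$, with $q$ up to almost $\sqrt N$. For a modular form the expansion at the cusps provides them. In our generality there is no asymptotic formula in this range, even on average. We work instead with the distribution of the $L^2$ mass of the sum, which we call its energy. First, a positive proportion of the energy lies on fractions with very small denominator. Second, a relation of Hecke type forces a positive proportion onto fractions whose denominator has any prescribed size $N^{v+o(1)}$, $v<1/2$. Third, $|f|^2$ is concentrated on periodic sets with long gaps, and this prevents the large values from avoiding any set of positive measure. The mass transference principle of Beresnevich and Velani \cite{bv} then gives the dimension.

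Some of the ingredients have precedents. Testing an exponential sum against Ramanujan sums in order to bound it from below is an established device: see \cite{vaughan,harper_sound,eckels,bazin}, and \cite{pr1,pr2} for multiplicative coefficients. Those papers bound $L^1$ norms and variances, whereas we need to know where the large values are. The mass transference principle was applied to variants of Riemann's example in \cite{benv}.

Two questions are not settled here. The points with exponent larger than $\alpha-1/2$ form a null set, but we do not determine its dimension. We also prove no lower bound for the spectrum of a cusp form on $\GL(n)$, $n\geq3$.

The results are stated in \S\ref{sec:results}, and \S\ref{sec:lemmas} collects some auxiliary estimates. The three steps described above occupy \S\ref{sec:energy}, \S\ref{sec:hecke} and \S\ref{sec:large}. We compute the spectrum in \S\ref{sec:spectrum}, and in \S\ref{sec:examples} we apply the theory to automorphic $L$-functions and to the series \eqref{eq:dk}.

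\section{Notation and main results}\label{sec:results}

We write $e(x)=e^{2\pi ix}$. The letters $p$ and $\ell$ denote primes, $\varphi$ is Euler's function and $\mathcal{H}^\rho$ is the $\rho$-dimensional Hausdorff measure. Throughout, $f$ is a multiplicative function with $|f(n)|\leq d_k(n)$ for some integer $k$. Implied constants may depend on $f$ and $k$. For $\alpha>1$ we define
\[f_\alpha(x):=\sum_{n\geq1}\frac{f(n)}{n^\alpha}e(nx).\]

A continuous function $g$ belongs to $\mathcal{C}^\delta(x_0)$ if $|g(x)-P(x-x_0)|\ll|x-x_0|^\delta$ near $x_0$ for some polynomial $P$ of degree at most $\delta$. Its pointwise H\"older exponent is
\[\beta(x_0):=\sup\{\delta:g\in\mathcal{C}^\delta(x_0)\}.\]
For irrational $x$, let $\tau_x$ be the supremum of the $\tau$ such that $|x-a/q|<q^{-\tau}$ for infinitely many fractions $a/q$.

We say that $f$ has \emph{full spectrum} if the following holds for every $\alpha>1$, every nonempty open interval $I$, and the exponent $\beta$ of each of $f_\alpha$, $\Re f_\alpha$ and $\Im f_\alpha$:
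\begin{enumerate}
\item $\beta(x)\geq\alpha-1$ for all $x$, with equality on a residual set, and $\beta(x)=\alpha-1/2$ for almost all $x$.
\item For $\alpha-1\leq\delta\leq\alpha-1/2$,
\[\dim_H\{x\in I:\beta(x)=\delta\}=2(\delta-\alpha+1).\]
\item For every $\tau>2$,
\[\mathcal{H}^{2/\tau}\big(\{x\in I:\tau_x=\tau,\ \beta(x)=\alpha-1+1/\tau\}\big)=\infty.\]
\end{enumerate}
In particular these functions are then differentiable almost everywhere if $\alpha>3/2$, and almost nowhere if $\alpha<3/2$. Part 3 says that Pastor's formula for the exponent in weight one \cite[Theorem~3]{pastor} remains valid on a set of full dimension in each Diophantine class. The word ``full'' refers to lemma~\ref{lem:upper}, which shows that the dimension in part 2 cannot be larger.

The example $f\equiv1$ shows that some condition is needed. We use the following one:
\begin{equation}\label{eq:H}
\limsup_{x\to\infty}\sum_{x<p\leq x^2}\frac{(|f(p)|-1)^2}{p}>0.
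\end{equation}

\begin{theorem}[Nonnegative coefficients]\label{thm:positive}
Suppose that $f\geq0$ satisfies \eqref{eq:H}, and that $\sum_{p\leq x}f(p)\gg x/\log x$ for large $x$. Then $f$ has full spectrum.
\end{theorem}

No analytic continuation is required, nor any information on the distribution of $f$ in arithmetic progressions. The theorem applies to $d_k$ for $k\geq2$, and to the number of ideals of norm $n$ in a number field other than $\mathbb{Q}$. It applies to the indicator function of the sums of two squares, and to that of the integers composed of primes from an arbitrary set of density strictly between $0$ and $1$. By Deligne's bound and the Sato--Tate law it also applies to $|\lambda(n)|^\kappa$, where $\kappa>0$ and $\lambda(n)$ are the normalized Hecke eigenvalues of a holomorphic cusp form of level one.

\begin{theorem}[Euler products with a pole]\label{thm:pole}
Suppose that $f$ satisfies \eqref{eq:H}. Suppose also that for some Dirichlet character $\chi$ and some $\kappa>0$ the series $\sum f(n)\chi(n)n^{-s}$ continues meromorphically to $\Re s\geq1-\kappa$, with finitely many poles and polynomial growth as $|\Im s|\to\infty$. If it has a pole on the line $\Re s=1$ at which none of its Euler factors vanishes, then $f$ has full spectrum.
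\end{theorem}

\begin{corollary}[Eisenstein series of any degree]\label{cor:auto}
Let $\pi_1,\dots,\pi_r$, $r\geq2$, be unitary cuspidal automorphic representations of general linear groups over $\mathbb{Q}$ which satisfy the Ramanujan conjecture at the finite places. Suppose that $\pi_1$ has degree one. Then the coefficients of $L(s,\pi_1)\cdots L(s,\pi_r)$ have full spectrum.
\end{corollary}

\begin{remark}
The hypothesis on the pole cannot be dropped. For holomorphic cusp forms the exponent is constant on the irrationals \cite{cpr,pastor}. For cusp forms on $\GL(3)$, Miller's bound \cite{miller} gives $\beta(x)\geq\alpha-3/4$ everywhere.
\end{remark}

Both theorems follow from a single criterion. Given a smooth function $w:(0,\infty)\to\mathbb{C}$ supported in some interval $[1/A,A]$, and a real number $N\geq2$, put
\[S_N(x):=\sum_n f(n)w(n/N)e(nx),\qquad \Pi(N):=\exp\bigg(\sum_{p\leq N}\frac{|f(p)|^2-1}{p}\bigg).\]
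Implied constants may also depend on $w$. Let $\F_Y$ be the set of rationals modulo $1$ with denominator at most $Y$, and write
\[\|\Psi\|_Y^2:=\sum_{y\in\F_Y}|\Psi(y)|^2.\]
The large sieve gives $\|S_N\|_Y^2\ll N^2\Pi(N)$ for $Y\leq\sqrt N$. The criterion asks that this bound has the right order when $Y$ is a small power of $N$.

\begin{theorem}[Energy criterion]\label{thm:criterion}
Suppose that $f$ satisfies \eqref{eq:H}. Suppose also that there are a weight $w$ and a constant $C\geq2$ such that, for every $U>C$ and all $Y\geq Y_0(U)$,
\begin{equation}\label{eq:E}
\|S_N\|_Y^2\geq u^{-C}N^2\Pi(N)\qquad(N=Y^u,\ C\leq u\leq U).
\end{equation}
Then $f$ has full spectrum.
\end{theorem}

For the divisor functions we add an elementary bound which is valid at every point.

\begin{proposition}\label{prop:dk}
Let $f=d_k$, $k\geq2$, and let $\beta$ be the exponent of $f_\alpha$, $\Re f_\alpha$ or $\Im f_\alpha$. Then $\beta(x)=\alpha-1$ at every rational $x$, and $\beta(x)\leq\frac12+\frac k2(\alpha-1)$ at every irrational $x$. In particular \eqref{eq:dk} is nowhere differentiable if $\alpha<1+1/k$.
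\end{proposition}

\section{Preliminary lemmas}\label{sec:lemmas}

By Mertens' theorem,
\begin{equation}\label{eq:mertens}
u^{-1}\ll\Pi(x^u)/\Pi(x)\ll u^{k^2}\qquad(x\geq2,\ u\geq1),
\end{equation}
and in particular $\Pi(N)=N^{o(1)}$. We use a special case of Shiu's theorem \cite{shiu}. If $g$ is multiplicative, $0\leq g\leq d_K$, $(r,W)=1$ and $x\geq\max(2,W^2)$, then
\begin{equation}\label{eq:shiu}
\sum_{\substack{n\leq x\\ n\equiv r\ (W)}}g(n)\ll_K\frac{x}{\varphi(W)\log x}\exp\bigg(\sum_{p\leq x,\ p\nmid W}\frac{g(p)}{p}\bigg).
\end{equation}
Since $d_k^2\leq d_{k^2}$, it gives $\sum_{n\leq AN}|f(n)|^2\ll N\Pi(N)$. Therefore the large sieve and its dual \cite[\S7.3]{ik} show that, for any set $\mathcal{X}$ of points which are $1/N$-separated modulo $1$,
\begin{gather}
\sum_{x\in\mathcal{X}}|S_N(x)|^2\ll N^2\Pi(N),\label{eq:LS}\\
\sum_{n\leq AN}\Big|\sum_{x\in\mathcal{X}}t(x)e(nx)\Big|^2\ll N\sum_{x\in\mathcal{X}}|t(x)|^2.\label{eq:dualLS}
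\end{gather}
The mean value of a periodic function $\theta$ on $\mathbb{Z}$ is denoted by $\langle\theta\rangle$. By Parseval's identity, $\langle|\theta|^2\rangle$ is the sum of the squared moduli of its Fourier coefficients.

The first two lemmas are standard in multifractal analysis (\emph{cf.} \cite{jaffard,jaffard_fp}). We include their short proofs.

\begin{lemma}\label{lem:wavelet}
If one of $f_\alpha$, $\Re f_\alpha$, $\Im f_\alpha$ lies in $\mathcal{C}^\delta(x_0)$, where $\delta>0$, then
\[S_N(x)\ll N^\alpha\big(N^{-1}+|x-x_0|\big)^\delta.\]
\end{lemma}

\begin{proof}
Call the function $g$. Let $\psi$ be the Schwartz function whose Fourier transform is $\xi^\alpha w(\xi)$ for $\xi>0$ and $0$ for $\xi\leq0$. All its moments vanish. Integrating term by term,
\[\int_{\mathbb{R}}g(x-t/N)\psi(t)\,dt=c\,N^{-\alpha}S_N(x),\qquad c\in\{1,1/2,1/(2i)\}.\]
Since $g$ is bounded, the estimate $|g(y)-P(y-x_0)|\ll|y-x_0|^\delta$ holds on the whole line. Subtracting the polynomial inside the integral gives the result.
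\end{proof}

\begin{lemma}\label{lem:upper}
For each of $f_\alpha$, $\Re f_\alpha$, $\Im f_\alpha$ we have $\beta\geq\alpha-1$ everywhere, and
\[\dim_H\{x:\beta(x)\leq\delta\}\leq2(\delta-\alpha+1)\qquad(\delta\geq\alpha-1).\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be a non-integer. It suffices to show that $f_\alpha\in\mathcal{C}^\delta(x)$ for all $x$ if $\delta<\alpha-1$, and for all $x$ outside a set of dimension at most $2(\delta-\alpha+1)$ otherwise.

Let $K$ be the least integer larger than $\delta$, and take $0<\eps<(\alpha-1)/2$. Let $F_j$ be the part of $f_\alpha$ with $2^j\leq n<2^{j+1}$. As $J$ runs over the dyadic intervals of length $2^{-m}$ in $[0,1]$, the large sieve gives
\[\sum_J\sup_{3J}|F_j^{(i)}|^2\ll2^{j(2-2\alpha+2i+\eps)}\qquad(j\geq m,\ 0\leq i\leq K),\]
where $3J$ is the concentric interval of triple length. Call $J$ \emph{bad} if
\[\sup_{3J}|F_j|>2^{-m\delta-\eps(j-m)}\quad\text{or}\quad\sup_{3J}|F_m^{(i)}|>2^{m(i-\delta)}\]
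for some $j\geq m$ or some $i\leq K$. There are $O(2^{m(2(\delta-\alpha+1)+\eps)})$ bad intervals of length $2^{-m}$. If $\delta<\alpha-1$ and $\eps$ is small, there are finitely many in all. Otherwise the points lying in infinitely many of them form a set of dimension at most $2(\delta-\alpha+1)+\eps$.

If $x$ lies in only finitely many bad intervals, then the coefficients of
\[P(h)=\sum_{i<K}\frac{h^i}{i!}\sum_{j\geq0}F_j^{(i)}(x)\]
converge. Let $2^{-m-1}<|h|\leq2^{-m}$ with $m$ large. Applying Taylor's formula to the $F_j$ with $j\leq m$, we bound $|f_\alpha(x+h)-P(h)|$ by a constant times
\[\sum_{j\leq m}|h|^K2^{j(K-\delta)}+\sum_{j>m}\Big(2^{-m\delta-\eps(j-m)}+\sum_{i<K}|h|^i2^{j(i-\delta)}\Big)\ll|h|^\delta.\qedhere\]
\end{proof}

The next lemma is a form of Kakutani's criterion for the singularity of product measures.

\begin{lemma}[Concentration on sets with long gaps]\label{lem:gaps}
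Assume \eqref{eq:H}, and let $H\geq1$ and $\eps>0$. There is a periodic set $\RR\subset\mathbb{Z}$, any two of whose elements differ by more than $H$, such that for all large $N$
\[\sum_{n\leq AN,\ n\notin\RR}|f(n)|^2\leq\eps N\Pi(N).\]
\end{lemma}

\begin{proof}
Let $P$ be large and $W=\prod_{p\leq P}p$. Put $\gamma_p=(1+|f(p)|)/2$ and $\gamma(n)=\prod_{p\mid(n,W)}\gamma_p$, and define
\[X_1=\exp\bigg(\sum_{p\leq P}\frac{|f(p)|^2(\gamma_p^{-1}-1)}{p}\bigg),\qquad X_2=\exp\bigg(\sum_{p\leq P}\frac{\gamma_p-1}{p}\bigg).\]
We claim that for $0<|h|\leq H$ and $N$ large in terms of $P$,
\begin{equation}\label{eq:two}
\begin{split}
\sum_{n\leq AN}|f(n)|^2\gamma(n)^{-1}&\ll X_1N\Pi(N),\\
\sum_{n\leq AN}|f(n)|^2\gamma(n+h)&\ll_HX_2N\Pi(N),
\end{split}
\end{equation}
with constants independent of $P$.

The first bound is \eqref{eq:shiu} with modulus $1$. For the second, write $n=mn'$, where $m$ is composed of primes dividing $W$ and $(n',W)=1$. The terms with $m>\sqrt N$ contribute $O_P(N^{2/3})$. For each of the other $m$, \eqref{eq:shiu} gives
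\[\sum_{n'}|f(n')|^2\gamma(mn'+h)\ll\frac{N}{m\log N}\exp\bigg(\sum_{P<p\leq N}\frac{|f(p)|^2}{p}\bigg)\frac1{\varphi(W)}\sum_{\substack{r\bmod W\\(r,W)=1}}\gamma(mr+h).\]
The average over $r$ is a product over $p\leq P$. Its factor at $p$ is $O(1)$ if $p\mid h$. If $p\nmid h$, the factor is $1$ when $p\mid m$, and $1+(\gamma_p-1)/(p-1)$ when $p\nmid m$. Summing over $m$ with the weight $|f(m)|^2$ proves the claim.

With $t=|f(p)|$ we have
\[t^2(\gamma_p^{-1}-1)+\gamma_p-1=-\frac{(t-1)^2(1+2t)}{2(1+t)}\leq-\frac{(t-1)^2}{2},\]
so \eqref{eq:H} implies that $X_1X_2\to0$ as $P\to\infty$. Put $Z=(X_2/X_1)^{1/2}$ and
\[\RR=\{n:\gamma(n)\geq Z,\text{ and }\gamma(n+h)<Z\text{ for }0<|h|\leq H\}.\]
This set has period $W$ and the required gaps. The indicator function of its complement is at most $Z\gamma(n)^{-1}+Z^{-1}\sum_{0<|h|\leq H}\gamma(n+h)$. By \eqref{eq:two} the sum in the statement is therefore $\ll_H(X_1X_2)^{1/2}N\Pi(N)$, and it remains to take $P$ large.
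\end{proof}

\section{Energy at small denominators}\label{sec:energy}

In this section we deduce theorems~\ref{thm:positive} and \ref{thm:pole} from theorem~\ref{thm:criterion}. We have to verify \eqref{eq:E}. It is enough to do so up to a constant factor independent of $u$ and $U$, since such a factor can be absorbed by increasing $C$.

\begin{proof}[Proof of theorem~\ref{thm:positive}]
Since $f(p)\leq k$, there is $B>1$ such that $\sum_{x/B<p\leq x}f(p)\gg x/\log x$ for large $x$. Choose $w\geq0$ with $w\geq1$ on $[1/B,1]$. We test $f$ against a nonnegative function which imitates the contribution of the small primes, built in blocks as in the Brun--Hooley sieve \cite{ford_halb}.

Let $X=Y^{1/8}$. For $j\geq1$ let $\mathcal{P}_j$ be the set of primes in $(X^{2^{-j}},X^{2^{1-j}}]$, and let $\omega_j(n)$ be the number of them dividing $n$. Note that $\sum_{p\in\mathcal{P}_j}1/p\ll1$. Define $\theta=\prod_j\theta_j$, where
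\[\theta_j(n)=\bigg(\sum_{d\mid n}\prod_{p\mid d}\big(\sqrt{f(p)}-1\big)\bigg)^2\]
and $d$ is restricted to products of at most $j$ distinct primes of $\mathcal{P}_j$. As $\sum_jj2^{1-j}=4$, the function $\theta$ is a linear combination of the functions $1_{d\mid n}$ with $d\leq X^8$. Its frequencies therefore lie in $\F_Y$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:test}
\Big(\sum_nf(n)w(n/N)\theta(n)\Big)^2\leq\langle\theta^2\rangle\,\|S_N\|_Y^2.
\end{equation}

If $\omega_j(n)\leq j$ then $\theta_j(n)$ is the product of the $f(p)$ with $p\in\mathcal{P}_j$ and $p\mid n$. Otherwise $\theta_j(n)^2\leq2^{-j}B_1^{\omega_j(n)}$, where $B_1=2(2+\sqrt k)^4$. Hence
\[\langle\theta_j^2\rangle\leq\prod_{p\in\mathcal{P}_j}\Big(1+\frac{f(p)^2-1}{p}\Big)+O(2^{-j}).\]
The product is $\gg1$, so the Chinese remainder theorem gives $\langle\theta^2\rangle\ll\Pi(X)$.

Let $\mathcal{M}$ be the set of squarefree $m$ composed of primes $p\leq X$ and satisfying $\omega_j(m)\leq j$ for all $j$. They all satisfy $m\leq X^4$. The sum $\sum_{m\in\mathcal{M}}f(m)^2/m$ is a product over $j$. Its $j$-th factor is at least $1$, and differs from $\prod_{p\in\mathcal{P}_j}(1+f(p)^2/p)$ by $O(2^{-j})$. The sum is therefore $\gg\Pi(X)\log X$.

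Now let $N=Y^u$ with $u\geq2$. On the left of \eqref{eq:test} we keep only the terms $n=mp$ with $m\in\mathcal{M}$ and $N/(Bm)<p\leq N/m$. For these $p>X$ and $\theta(n)=f(m)$. Thus
\[\sum_nf(n)w(n/N)\theta(n)\gg\frac{N}{\log N}\sum_{m\in\mathcal{M}}\frac{f(m)^2}{m}\gg u^{-1}N\Pi(X).\]
It follows that $\|S_N\|_Y^2\gg u^{-2}N^2\Pi(X)$, and \eqref{eq:mertens} gives \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:pole}]
Let $q$ be the modulus of $\chi$, let $1+it_0$ be the pole, and let $z\geq1$ be its order. We may assume $\kappa\leq1/10$. Put $g(n)=f(n)\chi(n)n^{-it_0}$ and
\[L(s)=\sum_ng(n)n^{-s}=\prod_pL_p(s),\]
so that $L(s)\sim\lambda(s-1)^{-z}$ as $s\to1$, with $\lambda\neq0$.

Choose $w_0\in C_c^\infty(0,\infty)$ whose Mellin transform satisfies $\tilde w_0(1)=1$ and cancels all the other poles of $L$ in $\Re s\geq1-\kappa$. Such a weight is obtained by applying a polynomial in $x\,d/dx$ to a bump function. We take $w(x)=w_0(x)x^{-it_0}$.

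Let $X=Y/q$, and let $\mathcal{M}$ be the set of squarefree $m\leq X$ whose prime factors exceed a large constant $p_0$. For vectors indexed by $\mathcal{M}$ we use the norm $\|\mathbf{x}\|^2=\sum_m|x_m|^2/\varphi(m)$. Let $\mathbf{R}$ be the vector with entries
\[R_m=\sum_ng(n)w_0(n/N)c_m(n),\]
where $c_m(n)$ is the Ramanujan sum. Expanding $c_m$ and $\chi$ in additive characters and using the Cauchy--Schwarz inequality, we get $\|\mathbf{R}\|^2\leq q\|S_N\|_Y^2$.

We have $\sum_ng(n)c_m(n)n^{-s}=L(s)G_m(s)$, where $G_m=\prod_{p\mid m}G_p$ and
\[G_p(s)=p-1-\frac{p}{L_p(s)}=g(p)p^{1-s}-1+O(p^{-4/5})\qquad(\Re s\geq9/10,\ p>p_0).\]
Write $\mathbf{G}(s)=(G_m(s))_m$. By Mellin inversion and a shift to the line $\Re s=1-\kappa$,
\begin{equation}\label{eq:residue}
\mathbf{R}=\frac1{2\pi i}\oint_{|s-1|=1/\log N}L(s)\tilde w_0(s)N^s\,\mathbf{G}(s)\,ds+O(N^{1-\kappa}X),
\end{equation}
the error being measured in norm.

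Put $D=\exp\big(\sum_{p\leq X}|g(p)-1|^2/p\big)$. For $|s-1|\leq1/\log X$ and $p_0<p\leq X$,
\[|G_p(s)|^2=|g(p)-1|^2+O\Big(\frac{\log p}{\log X}+p^{-4/5}\Big).\]
Bounding the sum over $m$ by an Euler product, we get $\|\mathbf{G}(s)\|^2\ll D$ in this disc. By Cauchy's estimate, $\|\mathbf{G}(s)-\mathbf{G}(1)\|\ll u^{-1}D^{1/2}$ on the circle in \eqref{eq:residue}, provided that $u\geq2$.

We also have $\|\mathbf{G}(1)\|^2\gg D$. To see this, let $h(m)=|G_m(1)|^2/\varphi(m)$, and let $\Sigma$ be the sum of $h$ over all products of distinct primes in $(p_0,X^{1/K}]$. Over the same integers,
\[\sum h(m)\log m\leq\Sigma\sum_{p_0<p\leq X^{1/K}}h(p)\log p\ll K^{-1}\Sigma\log X.\]
For a large constant $K$ the terms with $m>X$ therefore contribute at most $\Sigma/2$, while $\Sigma\gg D$.

For $u\geq2/\kappa$, \eqref{eq:residue} now gives, as $Y\to\infty$,
\[\mathbf{R}=N(\log N)^{z-1}\bigg(\Big(\frac{\lambda}{(z-1)!}+o(1)\Big)\mathbf{G}(1)+O\big(u^{-1}D^{1/2}\big)\bigg).\]
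So $\|\mathbf{R}\|^2\gg N^2(\log N)^{2z-2}D$ once $u$ exceeds a constant. Since no $L_p$ vanishes at $1$,
\[(\log N)^z\asymp|L(1+1/\log N)|\asymp\exp\bigg(\sum_{p\leq N}\frac{\Re g(p)}{p}\bigg).\]
Finally, $2\Re g(p)-2+|g(p)-1|^2=|f(p)|^2-1$ for $p\nmid q$. Hence $(\log N)^{2z-2}D\gg u^{-O(1)}\Pi(N)$, which proves \eqref{eq:E}.
\end{proof}

\section{A relation of Hecke type}\label{sec:hecke}

From here to the end of \S\ref{sec:spectrum} we assume the hypotheses of theorem~\ref{thm:criterion}. For a prime $\ell$ we have $c_\ell(n)=\ell1_{\ell\mid n}-1$, and we define
\[M_N(\ell,y):=\sum_{a=1}^{\ell-1}S_N(y+a/\ell)=\sum_nf(n)w(n/N)c_\ell(n)e(ny).\]
The identity $f(\ell m)=f(\ell)f(m)$ can only fail when $\ell\mid m$. Therefore
\begin{equation}\label{eq:hecke}
M_N(\ell,y)=\ell f(\ell)S_{N/\ell}(\ell y)-S_N(y)+O_\eps(N^{1+\eps}/\ell).
\end{equation}
We show that the two main terms cannot cancel at all scales.

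\begin{proposition}\label{prop:bias}
Let $0<\eta<v$ and $v+2\eta<1/2$. Then
\[b(N):=\frac{1}{N^2\Pi(N)}\sum_{N^v<\ell\leq N^{v+\eta}}\frac1\ell\,\|M_N(\ell,\cdot)\|_{N^\eta}^2\]
is bounded, and does not tend to $0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The points $y+a/\ell$ that occur are distinct and have denominator at most $\sqrt N$. So $b(N)\ll1$, by the Cauchy--Schwarz inequality and \eqref{eq:LS}.

Suppose that $b(N)\to0$. Define
\[\Phi_Y(u)=\log\frac{\|S_{Y^u}\|_Y}{Y^u\,\Pi(Y)^{1/2}}.\]
By \eqref{eq:E}, \eqref{eq:mertens} and \eqref{eq:LS} there is a constant $C'$, independent of $U$, such that
\begin{equation}\label{eq:loggrowth}
|\Phi_Y(u)|\leq C'\log u\qquad(C\leq u\leq U,\ Y\geq Y_0(U)).
\end{equation}
Put $u_0=\max(2C,2/\eta)$. By \eqref{eq:H} we can choose a sequence $Y\to\infty$ along which
\begin{equation}\label{eq:notone}
\sum_{Y^{u_0}<\ell\leq Y^{2u_0}}\frac{(|f(\ell)|-1)^2}{\ell}\gg1.
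\end{equation}
After passing to a subsequence, $\Phi_Y$ converges weakly in $L^2$ on every compact subinterval of $(C,\infty)$ to a function $\Phi$. It satisfies $|\Phi(u)|\leq C'\log u$ almost everywhere.

Let $I\times J$ be a compact rectangle, with nonempty interior, contained in
\[\Omega=\{(u,t):u>u_0,\ vu<t<(v+\eta)u\}.\]
Write $t_\ell=\log\ell/\log Y$. If $u\in I$, $t_\ell\in J$ and $N=Y^u$, then
\[Y\leq N^\eta,\qquad N^v<\ell<N^{v+\eta},\qquad\ell>Y^2,\qquad u-t_\ell>C.\]
In particular multiplication by $\ell$ permutes $\F_Y$. Taking norms in \eqref{eq:hecke}, we obtain
\[\Big||f(\ell)|e^{\Phi_Y(u-t_\ell)}-e^{\Phi_Y(u)}\Big|\leq\frac{\|M_N(\ell,\cdot)\|_Y}{N\,\Pi(Y)^{1/2}}+o(1).\]
Put $\Delta_Y(u,t)=\Phi_Y(u)-\Phi_Y(u-t)$. Since $b(N)\to0$, \eqref{eq:mertens} and \eqref{eq:loggrowth} give
\[\sum_{t_\ell\in J}\frac1\ell\Big||f(\ell)|-e^{\Delta_Y(u,t_\ell)}\Big|^2\to0\]
uniformly for $u\in I$.

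Let $c\in(0,1/2]$ be a lower bound for $e^{\Delta_Y}$ on $I\times J$, valid for all large $Y$, and put $\gamma_\ell=\log\max(|f(\ell)|,c)$. The logarithm is Lipschitz on $[c,\infty)$, so also
\begin{equation}\label{eq:gammaell}
\sum_{t_\ell\in J}\frac1\ell\big|\gamma_\ell-\Delta_Y(u,t_\ell)\big|^2\to0
\end{equation}
uniformly for $u\in I$. For a smooth $\psi$ supported in the interior of $I$, set
\[\Lambda_\psi(t)=\int\psi(u)\big(\Phi(u)-\Phi(u-t)\big)\,du.\]
The translates of $\psi$ by elements of $J$ form a compact subset of $L^2$. Hence $\int\psi(u)\Delta_Y(u,t)\,du\to\Lambda_\psi(t)$ uniformly for $t\in J$. Integrating against $\psi$ in \eqref{eq:gammaell} and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:weak}
\sum_{t_\ell\in J}\frac1\ell\Big|\gamma_\ell\int\psi-\Lambda_\psi(t_\ell)\Big|^2\to0.
\end{equation}

Take first $\psi=\psi_1'$, with $\psi_1$ smooth and supported in the interior of $I$. Then $\int\psi=0$, and by Mertens' theorem \eqref{eq:weak} says that $\int_J|\Lambda_\psi(t)|^2\,dt/t=0$. Thus $\Lambda_\psi$ vanishes on $J$. Differentiating in $t$, we find that $\int\psi_1''(u)\Phi(u-t)\,du=0$.

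As the rectangle was arbitrary, $\Phi''=0$ in the sense of distributions on
\[\{u-t:(u,t)\in\Omega\}=\big((1-v-\eta)u_0,\infty\big).\]
An affine function of logarithmic growth is constant. So $\Phi$ is constant on this half-line, and $\Lambda_\psi=0$ on $J$ for every $\psi$.

Now take $\int\psi=1$ in \eqref{eq:weak}. We get $\sum_{t_\ell\in J}\gamma_\ell^2/\ell\to0$, and hence
\[\sum_{t_\ell\in J}\frac{(|f(\ell)|-1)^2}{\ell}\to0.\]
Finitely many such intervals $J$ cover $[u_0,2u_0]$, which contradicts \eqref{eq:notone}.
\end{proof}

\section{Large values near almost every point}\label{sec:large}

Fix $0<\rho<1$ and $\kappa>0$. Call a rational $x=a/q$ \emph{$N$-large} if
\[q\leq N^{\rho/2+\kappa}\qquad\text{and}\qquad|S_N(x)|\geq N^{1-\rho/2-\kappa}.\]
Let $G_N$ be the set of points at distance at most $N^{-\rho}$ from an $N$-large rational.

\begin{proposition}\label{prop:large}
There is a sequence $N\to\infty$ such that almost every point belongs to infinitely many of the sets $G_N$.
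\end{proposition}

\begin{proof}
We work modulo $1$. Choose $\eta>0$ with $5\eta<\min(\kappa,(1-\rho)/2)$, and put $v=\rho/2+3\eta$. By proposition~\ref{prop:bias} there is a sequence of $N$ along which $b(N)\geq b_0>0$. Let $G$ be the set of points lying in infinitely many of the corresponding $G_N$. We shall prove that
\begin{equation}\label{eq:goal}
\Big|\int_0^1Q\Big|\leq C_1\Big(\int_G|Q|^2\Big)^{1/2}
\end{equation}
for every trigonometric polynomial $Q$, with $C_1$ independent of $Q$. By density, \eqref{eq:goal} then holds for all $Q\in L^2$. Taking for $Q$ the indicator function of the complement of $G$ shows that this complement is null.

Fix $Q$, of degree at most $H$, and $\eps>0$. Let $\RR$ be the set given by lemma~\ref{lem:gaps}, and let $W$ be its period. Below, $N$ is large in terms of $W$, we write $\Pi=\Pi(N)$, and $\ell$ runs over the primes in $(N^v,N^{v+\eta}]$. Unless indicated, the implied constants do not depend on $Q$, $\eps$ or $W$.

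\medskip
1) \emph{The test function.} Define
\[\theta_\ell(n)=\frac{1}{\ell N^2\Pi}\sum_{y\in\F_{N^\eta}}\overline{M_N(\ell,y)}\,e(ny),\qquad T(n)=\sum_\ell\theta_\ell(n)c_\ell(n).\]
The frequencies $y+a/\ell$ of $T$ are distinct, so
\begin{equation}\label{eq:T}
\sum_nf(n)w(n/N)T(n)=b(N),\qquad\langle|T|^2\rangle\leq\frac{b(N)}{N^2\Pi}\ll\frac1{N^2\Pi}.
\end{equation}
The trivial bound $|M_N(\ell,y)|\leq N^{1+o(1)}$ gives
\begin{equation}\label{eq:theta}
\langle|\theta_\ell|^2\rangle\leq N^{2\eta-2+o(1)}\ell^{-2}.
\end{equation}

Now put $T^*=T1_\RR$ and $\theta_\ell^*=\theta_\ell1_\RR$. The frequencies of $\theta^*_\ell$ have denominator at most $WN^\eta<N^v$. Hence
\[T^*(n)=\sum_{x\in\mathcal{X}}t(x)e(nx),\]
where $\mathcal{X}$ consists of the distinct points $y+a/\ell$ with $y\in\F_{WN^\eta}$ and $1\leq a<\ell$. The coefficient $t(y+a/\ell)$ is the Fourier coefficient of $\theta_\ell^*$ at $y$, and does not depend on $a$. The denominators of the points of $\mathcal{X}$ are at most
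\[WN^{v+2\eta}\leq\min\big(\sqrt N,N^{\rho/2+\kappa}\big),\]
so these points are $1/N$-separated. Multiplication by $1_\RR$ does not increase mean squares. Therefore \eqref{eq:theta} holds for $\theta^*_\ell$, and
\begin{equation}\label{eq:tnorm}
\sum_{x\in\mathcal{X}}|t(x)|^2\ll\frac1{N^2\Pi}.
\end{equation}

\medskip
2) \emph{Localization.} For every integer $h$,
\[\sum_{x\in\mathcal{X}}t(x)S_N(x)e(hx)=\sum_nf(n)w(n/N)T^*(n+h).\]
If $0<|h|\leq H$, then $n+h\in\RR$ implies $n\notin\RR$. By the Cauchy--Schwarz inequality, lemma~\ref{lem:gaps}, \eqref{eq:dualLS} and \eqref{eq:tnorm}, the sum is
\[\ll(\eps N\Pi)^{1/2}(N\Pi)^{-1/2}=\eps^{1/2}.\]
If $h=0$, the sum differs from the first one in \eqref{eq:T} by the terms with $n\notin\RR$, which contribute $O(\eps^{1/2})$ in the same way. Consequently
\begin{equation}\label{eq:local}
\sum_{x\in\mathcal{X}}t(x)S_N(x)Q(x)=b(N)\int_0^1Q+O_Q(\eps^{1/2}).
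\end{equation}

We have $|\mathcal{X}|\leq W^2N^{2v+4\eta}$. By \eqref{eq:tnorm}, the points $x$ which are not $N$-large contribute to \eqref{eq:local} at most
\[\|Q\|_\infty\,N^{1-\rho/2-\kappa}\cdot WN^{v+2\eta}\cdot N^{-1+o(1)}=N^{5\eta-\kappa+o(1)}=o(1).\]
Let $\mathcal{L}\subset\mathcal{X}$ be the set of $N$-large points, and let $\mu=N^2\Pi\sum_{x\in\mathcal{X}}|t(x)|^2\delta_x$. Applying the Cauchy--Schwarz inequality and \eqref{eq:LS} to the sum over $\mathcal{L}$, we obtain
\begin{equation}\label{eq:almost}
b_0\Big|\int_0^1Q\Big|\ll\Big(\int_{\mathcal{L}}|Q|^2\,d\mu\Big)^{1/2}+O_Q(\eps^{1/2})+o(1).
\end{equation}

\medskip
3) \emph{The measure $\mu$ is flat at scale $N^{-\rho}$.} Its mass $\hat\mu(0)$ is $O(1)$ by \eqref{eq:tnorm}. Since $t(y+a/\ell)$ does not depend on $a$, \eqref{eq:theta} gives, for $h\neq0$,
\[|\hat\mu(h)|\leq N^2\Pi\sum_\ell|c_\ell(h)|\,\langle|\theta_\ell^*|^2\rangle\leq N^{2\eta+o(1)}\sum_\ell\frac{|c_\ell(h)|}{\ell^2}\leq N^{2\eta-v+o(1)}\log(2|h|).\]
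Let $K$ be the indicator function of $[-N^{-\rho},N^{-\rho}]$ divided by the length of this interval. Then $|\hat K(h)|\leq\min(1,N^\rho/|h|)$, and by Parseval's identity
\[\|\mu*K-\hat\mu(0)\|_2^2\leq N^{\rho+4\eta-2v+o(1)}=N^{-2\eta+o(1)}.\]
For $x\in\mathcal{L}$ the function $K(\cdot-x)$ is supported in $G_N$. As $Q$ is uniformly continuous,
\[\int_{\mathcal{L}}|Q|^2\,d\mu\leq\int_{G_N}|Q|^2\,(\mu*K)+o(1)\ll\int_{G_N}|Q|^2+o(1).\]
By Fatou's lemma, $\limsup\int_{G_N}|Q|^2\leq\int_G|Q|^2$. We insert this in \eqref{eq:almost} and let first $N\to\infty$ and then $\eps\to0$. This proves \eqref{eq:goal}.
\end{proof}

\section{Spectrum of singularities}\label{sec:spectrum}

We need the following case of the mass transference principle \cite[Theorem~2]{bv}. Let $0<\rho<1$, and let $x_i\in\mathbb{R}$ and $r_i\to0$. Suppose that almost every real number satisfies $|x-x_i|\leq r_i^\rho$ for infinitely many $i$. Then the set of $x$ satisfying $|x-x_i|\leq r_i$ for infinitely many $i$ has infinite $\mathcal{H}^\rho$ measure in every interval.

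\begin{proof}[Proof of theorem~\ref{thm:criterion}]
Let $\beta$ be the exponent of any of the three functions.

1) Lemma~\ref{lem:upper} shows that $\beta\geq\alpha-1$ everywhere and that $\beta\geq\alpha-1/2$ almost everywhere. If $x$ lies in infinitely many $G_N$ and $0<\delta<\beta(x)$, then lemma~\ref{lem:wavelet} gives $N^{1-\rho/2-\kappa}\ll N^{\alpha-\rho\delta}$ for arbitrarily large $N$. By proposition~\ref{prop:large}, almost every $x$ therefore satisfies
\[\beta(x)\leq\frac{\alpha-1+\rho/2+\kappa}{\rho}.\]
Letting $\rho\to1$ and $\kappa\to0$ along sequences, we get $\beta=\alpha-1/2$ almost everywhere.

Proposition~\ref{prop:large} with small $\rho$ and $\kappa$ also shows that, for each $j$, the open set
\[\bigcup_{N\geq j}\{x:|S_N(x)|>N^{1-1/j}\}\]
is dense. On the intersection of these sets lemma~\ref{lem:wavelet} gives $\beta\leq\alpha-1$. This proves part 1 of the definition of full spectrum. Together with lemma~\ref{lem:upper}, it also proves part 2 at both endpoints.

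\medskip
2) Let $\tau>2$ and $\rho=2/\tau$. For each $j\geq1$ apply proposition~\ref{prop:large} with $\kappa=1/j$. It provides finitely many pairs $(N,a/q)$, with $N\geq j$ and $a/q$ an $N$-large rational, such that the intervals $|x-a/q|\leq N^{-\rho}$ cover $[-j,j]$ up to a set of measure $2^{-j}$.

Arrange all these pairs in a single sequence $(N_i,a_i/q_i)$. Then $N_i\to\infty$ and
\[q_i\leq N_i^{\rho/2+o(1)},\qquad|S_{N_i}(a_i/q_i)|\geq N_i^{1-\rho/2-o(1)}.\]
By the Borel--Cantelli lemma, almost every $x$ satisfies $|x-a_i/q_i|\leq N_i^{-\rho}$ for infinitely many $i$. By the mass transference principle, the set
\[E=\{x\notin\mathbb{Q}:|x-a_i/q_i|\leq1/N_i\text{ for infinitely many }i\}\]
satisfies $\mathcal{H}^\rho(E\cap I)=\infty$ for every interval $I$.

Every $x\in E$ has $\tau_x\geq\tau$ and, by lemma~\ref{lem:wavelet}, $\beta(x)\leq\alpha-1+\rho/2$. The sets $\{\tau_x>\tau\}$ and $\{\beta<\alpha-1+\rho/2\}$ are countable unions of sets of dimension less than $\rho$, by the Jarn\'ik--Besicovitch theorem and by lemma~\ref{lem:upper} respectively. They are therefore $\mathcal{H}^\rho$-null, and removing them from $E$ proves part 3. Part 2 for $\alpha-1<\delta<\alpha-1/2$ follows from part 3 and lemma~\ref{lem:upper}.
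\end{proof}

\section{Automorphic $L$-functions and divisor functions}\label{sec:examples}

\begin{proof}[Proof of corollary~\ref{cor:auto}]
Let $f$ be the sequence of coefficients and $k$ the total degree. The Ramanujan conjecture gives $|f|\leq d_k$. Write $L(s,\pi_1)=L(s-it_0,\bar\chi)$, with $\chi$ a primitive Dirichlet character.

The series $\sum f(n)\chi(n)n^{-s}$ is $\prod_iL(s,\pi_i\otimes\chi)$ with finitely many Euler factors removed. It is meromorphic, with finitely many poles and polynomial growth in vertical strips \cite[\S5.12]{ik}. The first factor has a pole at $1+it_0$, and the others do not vanish there \cite{js}. The Euler factors are reciprocals of polynomials in $p^{-s}$, so they have no zeros.

It remains to check \eqref{eq:H}. The Rankin--Selberg function $L(s,\pi_i\times\tilde\pi_j)$ has a simple pole at $s=1$ if $i=j$, and does not vanish there in any case \cite{shahidi}. Taking logarithms at $s=1+1/\log x$, we get
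\[\sum_{p\leq x}\frac{|f(p)|^2-1}{p}\geq(r-1)\log\log x+O(1).\]
Since $|f(p)|^2-1\leq(k+1)\big||f(p)|-1\big|$ and $r\geq2$, the Cauchy--Schwarz inequality gives
\[\sum_{p\leq x}\frac{(|f(p)|-1)^2}{p}\gg\log\log x.\]
This implies \eqref{eq:H}, and theorem~\ref{thm:pole} applies.
\end{proof}

The corollary is unconditional for any product of at least two Dirichlet $L$-functions. By Deligne's bound, it is also unconditional for the product of a Dirichlet $L$-function with the $L$-functions of any positive number of holomorphic newforms.

\begin{proof}[Proof of proposition~\ref{prop:dk}]
Fix $\eps>0$ and a nonzero weight $w\geq0$. We claim that for large $N$
\begin{equation}\label{eq:dkmain}
|S_N(a/q)|\gg N/q\qquad\big((a,q)=1,\ N\geq q^{k+\eps}\big).
\end{equation}
Let $\psi$ be a smooth nondecreasing function which equals $0$ on $(0,1/2]$ and $1$ on $[1,\infty)$. Put $\Psi_i=\prod_j\psi(n_i/n_j)$. We open $d_k$ as a sum over $(n_1,\dots,n_k)$ and insert the partition of unity $\Psi_i/\sum_j\Psi_j$, $1\leq i\leq k$.

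In the $i$-th piece fix the variables other than $n_i$, and let $m$ be their product. As a function of $n_i$ the weight is supported on $n_i\asymp N/m\gg N^{1/k}$, and its $j$-th derivative is $O_j((m/N)^j)$. If $q\nmid m$, Poisson summation bounds the sum over $n_i$ by $O_j\big(N(qN^{-1/k})^j\big)$. Taking $j$ large, we see that all these terms together contribute $O(1)$. The terms with $q\mid m$ are nonnegative, and those with $i=1$ and $(n_2,\dots,n_k)=(q,1,\dots,1)$ already contribute $\gg N/q$. This proves \eqref{eq:dkmain}.

If $x=a/q$, then \eqref{eq:dkmain} and lemmas~\ref{lem:wavelet} and \ref{lem:upper} give $\beta(x)=\alpha-1$. If $x$ is irrational, take infinitely many $a/q$ with $|x-a/q|<q^{-2}$, and let $N=q^{k+\eps}$. For $0<\delta<\beta(x)$, lemma~\ref{lem:wavelet} gives $N/q\ll N^\alpha q^{-2\delta}$. Hence $2\delta\leq1+(k+\eps)(\alpha-1)$, and we let $\eps\to0$.
\end{proof}

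For $k=2$ the bound in proposition~\ref{prop:dk} is $\alpha-1/2$, so together with theorem~\ref{thm:positive} it determines the whole spectrum. For $k\geq3$ the only exponents left undecided are those with
\[\alpha-\frac12<\delta\leq\alpha-\frac12+\frac{k-2}{2}(\alpha-1).\]
We do not know whether any of them occurs.

\end{document}
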